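# Dynamics of large torus links in excitable media

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we give an analytic description of spinning torus links of large crossing number in the FitzHugh-Nagumo medium. We treat the link TL(p,q) as a q-stranded cable bent into a ring, and assume that the straight cable exists and is nondegenerate. Under these hypotheses we prove that the cable must adopt a pitch at which its tension vanishes, and we obtain the size, speed and rotation period of the link to all orders in 1/p. The size and period are asymptotically linear in the crossing number, the product of size and speed tends to a constant, and the coefficients do not involve the number of link components. Furthermore, we prove that the loss of tension makes large links unstable in the bulk, at a rate that does not decay with the crossing number, unless one explicit integral vanishes. Finally, we show that a different condition fixes the size of a link bound to the medium boundary.

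## 1 Introduction

The idea that a vortex might be tied in a knot and stay tied goes back to Kelvin [1], and was carried over to excitable media by Winfree and Strogatz [2]. In the FitzHugh-Nagumo medium the evidence comes from simulation. Torus knots translate and spin almost rigidly before they deform [3], and a no-flux boundary can prevent the deformation [4]. Maucher and Sutcliffe [5] found the same behaviour for all torus links with crossing number $N\le12$. For two-component links they fitted the size, speed and rotation period by

$$s=4.249+3.151N+0.017N^2,\qquad V=\frac{0.088}{N+0.785},\qquad P=643+143N+3.7N^2. \tag{1.1}$$

Binysh, Whitfield and Alexander [6] confirmed that torus knots destabilize in the bulk, and showed that slapping by distant wavefronts drives the expansion of generic knots. To our knowledge neither the laws (1.1) nor the bulk instability of torus links has been derived from the field equation.

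The existing theory concerns a single, weakly curved filament. Its tension and drift are overlap integrals with response functions [7,8], and the same integrals govern its long bending waves [9]. Twist adds a cubic term to the dispersion relation of these waves and causes the sproing instability [9,10,11], much as it causes Michell's instability of an elastic ring [12]. Untwisted rings have been seen to settle where a curvature-dependent tension changes sign [13]. We borrow all these ideas. They do not apply directly to a torus link, whose strands stay curved, twisted and strongly interacting however large the link becomes.

In this paper we apply them to the whole bundle of strands, which we call a cable. Only the curvature of the cable is small, so the interaction between strands is retained exactly. First, we show that a link of constant size must be made from a cable of zero tension, and deduce its size and motion for all large crossing numbers (Theorem 1). We then show that this same condition produces an instability (Theorem 2). Finally, we consider the medium boundary.

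Our results are conditional, as is the theory of a single filament. The hypotheses are stated in section 2, and we have not verified them for the parameter values of [5]. No simulations are reported here.

## 2 The FitzHugh-Nagumo equation and cables

With $U=(u,v)$, the FitzHugh-Nagumo equation is

$$U_t=D\nabla^2U+F(U),\qquad D=\mathrm{diag}(1,0),\qquad F(U)=\Big(\tfrac1\epsilon\big(u-\tfrac13u^3-v\big),\ \epsilon(u+\beta-\gamma v)\Big), \tag{2.1}$$

where $\epsilon,\gamma>0$. We fix $q\ge2$ and consider TL(p,q) for large $p$. Its crossing number is $N=p(q-1)$ and it has $\gcd(p,q)$ components, so knots are included.

Let $(\varrho,\vartheta,z)$ be cylindrical coordinates. A *spinning link* is a bounded solution in $\mathbb R^3$ of the form

$$U=U_p(\xi),\qquad \xi=(x,y,\psi,\phi)=(\varrho-R,\ z-Vt,\ p\vartheta-\nu t,\ -\omega t), \tag{2.2}$$

with period $2\pi$ in $\psi$ and $\phi$. It has radius $R$, speed $V$, wave frequency $\omega$ and rotation period $P=2\pi p/|\nu|$. It also has the $p$-fold symmetry of the initial conditions in [5]. Put

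$$\kappa=1/R,\qquad k=p/R,\qquad \mu=(0,V,\nu,\omega),\qquad \partial=(\partial_x,\partial_y,\partial_\psi,\partial_\phi).$$

Then (2.1) becomes, without approximation,

$$\mathcal E(U,\mu):=D\Delta_\kappa U+\mu\cdot\partial U+F(U)=0,\qquad
\Delta_\kappa=\partial_x^2+\partial_y^2+\frac{\kappa\,\partial_x}{1+\kappa x}+\frac{k^2\partial_\psi^2}{(1+\kappa x)^2}. \tag{2.3}$$

The integer $p$ has disappeared. For $\kappa=0$ this is the equation of a straight cable, with axial coordinate $\ell$ and $\psi=k\ell-\nu t$.

Write $\zeta=x+iy=re^{i\theta}$. Let $H^m_\eta$ be the Sobolev space on $\mathbb R^2\times\mathbb T^2$ whose norm $\|W\|_m$ is the $H^m$ norm of $e^{-\eta\sqrt{1+r^2}}W$, and let $H_\eta=H^0_\eta$. We use the bilinear pairing $\langle Y,W\rangle=\int Y\cdot W\,d\xi$ and denote transposes by a dagger. A smooth function is *tempered* if it and all its derivatives are $O(e^{\eta r})$ for every $\eta>0$.

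We make two hypotheses about the straight cable, for $k$ in a compact interval $I\subset(0,\infty)$.

**(C1) Existence.** For $\kappa=0$, equation (2.3) has solutions $\Phi=\Phi_k$ with $\mu=\mu^{(0)}=(0,0,\nu_0(k),\omega_0(k))$ and $\omega_0\neq0$, depending smoothly on $k$. Uniformly in $k$, the field $\Phi$ and its $\xi$-derivatives are bounded and its $k$-derivatives are tempered. For some integer $q'$, the field is invariant under the helical symmetry

$$(S_\alpha W)(\zeta,\psi,\phi)=W(e^{i\alpha}\zeta,\ \psi+q\alpha,\ \phi+q'\alpha).$$

Its filament, the preimage of a fixed regular value, is at each time a braid isotopic to the $q$ helices $q\theta=\psi$.

**(C2) Nondegeneracy.** For $0<\eta\le\eta_0$, the operator

$$L=D\Delta_0+\mu^{(0)}\cdot\partial+F'(\Phi)$$

is Fredholm of index zero on $H_\eta$. Its kernel has as a basis the four symmetry modes $e_i=\partial_i\Phi$, and there is no further generalized kernel. The projection onto the kernel and the inverse on the range are bounded uniformly, for $k\in I$ and $\eta$ in compact subsets of $(0,\eta_0]$.

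Hypothesis (C2) is the analogue of the standard description of a spiral wave that emits waves outwards [14], whose response functions have been found numerically to be localized in the FitzHugh-Nagumo medium [15]. It provides four real response functions $Y_i\in H_{-\eta_0}$ with

$$L^\dagger Y_i=0,\qquad \langle Y_i,e_j\rangle=\delta_{ij}.$$

As $v$ does not diffuse, we record the regularity that is available.

**Lemma 1.** *If $W=(u,v)\in H_\eta$ and $LW\in H^m_\eta$, then $\|u\|_{m+1}+\|v\|_m\le C(\|LW\|_m+\|W\|_0)$. The same holds for $L^\dagger$ on $H_{-\eta}$.*

*Proof.* Since $\omega_0\ne0$, the operator $1-\Delta_0-\mu^{(0)}\cdot\partial$ in the first equation is parabolic, with $\phi$ as time. Its inverse gains two derivatives in $x,y,\psi$ and one in $\phi$, and the weight contributes only lower order terms. The second equation is inverted by

$$(\epsilon\gamma-\mu^{(0)}\cdot\partial)^{-1}f=\int_0^\infty e^{-\epsilon\gamma t}f(\xi+\mu^{(0)}t)\,dt, \tag{2.4}$$

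which is bounded on every $H^m_\eta$. Using the two equations alternately gives the result. The transpose has the same structure. ∎

A sequence of spinning links with $p\to\infty$ is a *thin family* if the following conditions hold.

- The fields $U_p$ are uniformly bounded, $k_p=p/R_p$ lies in $I$, and $\mu_p-\mu^{(0)}(k_p)\to0$.
- There are radii $\rho_p\le R_p/2$, with $\rho_p/\log p\to\infty$, such that $U_p-\Phi_{k_p}\to0$ uniformly on $r\le\rho_p$. Each derivative of $U_p$ is uniformly bounded there.

Thus the link looks like the straight cable inside a tube that may be far thinner than the ring. No rate of convergence is assumed, and outside the tube the field need only be bounded. Near the centre circle the filament is TL(p,q). We fix the position of this circle and the origins of the two phases by the convention

$$\int_{r\le\rho_p}Y_i\cdot(U_p-\Phi_{k_p})\,d\xi=0,\qquad i=1,\dots,4. \tag{2.5}$$

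## 3 Size and motion of large torus links

Define the tension $\tau(k)$ and drift coefficient $\sigma(k)$ of the cable by

$$G=D\big(\partial_x\Phi-2k^2x\,\partial_\psi^2\Phi\big),\qquad \tau=\langle Y_1,G\rangle,\qquad \sigma=-\langle Y_2,G\rangle. \tag{3.1}$$

The first term in $G$ is familiar from single filaments [7,8]. The second arises because bending shortens the pitch on the inside of the ring and lengthens it on the outside.

**Theorem 1.** *Assume (C1) and (C2). Every thin family satisfies $\tau(k_p)=O(p^{-2})$.*

*Let $k_*$ be a simple zero of $\tau$ in the interior of $I$. If $k_p\to k_*$, then $k_p$, $\nu_p$, $\omega_p$ and $V_pR_p$ have asymptotic expansions to all orders in powers of $p^{-2}$, with coefficients determined by the straight cable. In particular,*

$$R_p=\frac p{k_*}+O(p^{-1}),\qquad V_pR_p=\sigma(k_*)+O(p^{-2}),\qquad P_p=\frac{2\pi p}{|\nu_0(k_*)|}+O(p^{-1}), \tag{3.2}$$

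*where the last formula requires $\nu_0(k_*)\neq0$.*

*Conversely, given $J$ and $K$, for every large $p$ there is a field of the form (2.2), with filament TL(p,q) and obeying (3.2), that solves (2.1) in the tube $r\le K\log p$ with an error $O(p^{-J})$.*

*Proof. Step 1: a formal solution.* For the moment we treat $k$ and $\kappa$ as independent and allow a radial velocity $\mu_1$. Substitute

$$\hat U=\Phi+\sum_{j=1}^J\kappa^jW^{(j)},\qquad \hat\mu=\sum_{j=0}^J\kappa^j\mu^{(j)}$$

into (2.3). At order $\kappa^j$ we obtain

$$LW^{(j)}+\mu^{(j)}\cdot e=-G^{(j)}.$$

Here $G^{(1)}=G$, and $G^{(j)}$ is a polynomial in $x$, $\Phi$, the earlier terms and their derivatives. By (C2) there is a unique solution with $\langle Y_i,W^{(j)}\rangle=0$, and it has $\mu^{(j)}_i=-\langle Y_i,G^{(j)}\rangle$.

If $G^{(j)}$ is tempered then this solution lies in $H^m_\eta$ for all $m$ and all small $\eta$, by Lemma 1. Sobolev's inequality shows that it is tempered, so the induction continues. Differentiating the equations in $k$ costs one derivative and an arbitrarily small amount of weight, so all coefficients are smooth in $k$. Where $|\kappa x|\le\frac12$, the residual $\mathcal E(\hat U,\hat\mu)$ is $O(\kappa^{J+1}e^{\eta r})$ for every $\eta>0$.

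Equation (2.3) is invariant under $U\mapsto S_\pi U$ combined with a change of sign of $\kappa$, $\mu_1$ and $\mu_2$. This transformation fixes $\Phi$ and preserves the conditions $\langle Y_i,W^{(j)}\rangle=0$. By uniqueness, $\hat\mu_1,\hat\mu_2$ are odd in $\kappa$ and $\hat\mu_3,\hat\mu_4$ are even. Hence

$$\hat\mu_1=-\kappa\tau+O(\kappa^3),\quad \hat\mu_2=\kappa\sigma+O(\kappa^3),\quad \hat\mu_3=\nu_0+O(\kappa^2),\quad\hat\mu_4=\omega_0+O(\kappa^2). \tag{3.3}$$

*Step 2: every thin family follows the formal solution.* Set $k=k_p$ and $\kappa=k_p/p$, and fix $\eta\in(0,\eta_0]$. Let $\chi(r)$ be a smooth cutoff that equals 1 for $r\le K\log p$ and vanishes for $r\ge K\log p+1$. On its support $\hat U-\Phi\to0$ with all derivatives, because the $W^{(j)}$ are $O(e^{r/(2K)})$. So does $U_p-\Phi$, by interpolation.

Put $Z=\chi(U_p-\hat U)$ and $d=\mu_p-\hat\mu$. Subtracting the equations for $U_p$ and $\hat U$ gives

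$$\begin{aligned}LZ+d\cdot e={}&-\chi\,\mathcal E(\hat U,\hat\mu)-\big[D(\Delta_\kappa-\Delta_0)+(\hat\mu-\mu^{(0)})\cdot\partial\big]Z-d\cdot(\chi\,\partial U_p-e)\\&-\chi\big[F(U_p)-F(\hat U)-F'(\Phi)(U_p-\hat U)\big]+\big[D\Delta_\kappa+\hat\mu\cdot\partial,\ \chi\big](U_p-\hat U).\end{aligned}$$

In $H_\eta$, the five terms on the right are bounded respectively by

$$C\kappa^{J+1},\qquad C\kappa\log p\,\|Z\|_2,\qquad o(1)|d|,\qquad o(1)\|Z\|_0,\qquad Cp^{-\eta K/2}.$$

By (2.5) and the decay of $Y_i$, we also have $\langle Y_i,Z\rangle=O(p^{-\eta K/2})$. We apply (C2), absorb the two $o(1)$ terms, and take $K$ large. The result is

$$\|Z\|_0+|d|\le C\kappa^{J+1}+C\kappa\log p\,\|Z\|_2 .$$

Every norm $\|Z\|_m$ is bounded, so interpolation gives $\|Z\|_2\le C\|Z\|_0^{1-2/m}$. By Young's inequality the last term above is at most $\frac12\|Z\|_0+C(\kappa\log p)^{m/2}$. Taking $m$ large, we find that $\|Z\|_0+|d|=O(\kappa^{J+1})$. A further interpolation and Sobolev's inequality yield

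$$\mu_p=\hat\mu+O(\kappa^{J+1}),\qquad |U_p-\hat U|\le C\kappa^Je^{\eta r}\quad\text{for } r\le K\log p. \tag{3.4}$$

This holds for every $J$ and all sufficiently large $K$.

*Step 3: the radius is constant.* The first component of $\mu_p$ is zero. Hence (3.3) and (3.4) give $\tau(k_p)=O(p^{-2})$, and more precisely $\hat\mu_1/\kappa=O(\kappa^J)$.

With $\kappa=k/p$, the quantity $\hat\mu_1/\kappa$ is a smooth function of $k$ and $p^{-2}$, equal to $-\tau(k)$ at $p^{-2}=0$. Near a simple zero $k_*$, the implicit function theorem provides a unique root $k$, smooth in $p^{-2}$, and $k_p$ differs from this root by $O(p^{-J})$. Substitution into the other components of $\hat\mu$ gives the expansions.

For the converse, evaluate $\hat U$ at this root. It is $C^1$-close to $\Phi$ near the filament, so the filament keeps its braid type. The error estimate follows from Step 1 with $\eta=1/K$. ∎

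We now compare Theorem 1 with the fits (1.1), for which $q=2$ and $N=p$. We identify the size $s$ with $R$, neglecting the thickness of the cable. The table is obtained by evaluating (1.1).

| $N$ | 2 | 4 | 6 | 8 | 10 | 12 | 20 |
|---|---|---|---|---|---|---|---|
| $Vs$ | 0.336 | 0.315 | 0.308 | 0.306 | 0.306 | 0.306 | 0.314 |
| $s/N$ | 5.31 | 4.28 | 3.96 | 3.82 | 3.75 | 3.71 | 3.70 |
| $P/N$ | 472 | 319 | 272 | 253 | 244 | 241 | 249 |

Theorem 1 requires each row to approach a constant. Between $N=4$ and $N=20$ the speed falls by a factor of more than four, while $Vs$ varies by about 3%. The table suggests $k_*\approx0.27$ and $\sigma(k_*)\approx0.31$. This is only a consistency check, because $s$ and $P$ were measured at the boundary, although [5] reports the same size in the bulk.

The theorem also modifies two conclusions suggested by the numerical results. First, the quadratic terms in (1.1) cannot persist in a thin family. Indeed, the two-parameter form $s^2=13.45N^2+70$, which has the parity required by Theorem 1, reproduces the fitted size to within 1.5% for the tabulated $N\ge4$.

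Second, the laws depend on the number of strands $q$ and not on the number of components. The two numbers coincide for every link in [5], so those data could not separate them. Knots and links built from the same cable have the same expansions to all orders.

## 4 Instability in the bulk

A perturbation $e^{\lambda t+iQ\ell}W(\xi)$ of the straight cable satisfies

$$L_QW=\lambda W,\qquad L_Q=L+D(2ikQ\,\partial_\psi-Q^2).$$

Put $e_+=e_1+ie_2$ and $Y_+=\frac12(Y_1-iY_2)$, so that $\langle Y_+,e_+\rangle=1$, and let

$$G_+=D\big(e_+-2k^2\zeta\,\partial_\psi^2\Phi\big).$$

The next lemma extends the relation in [9] between ring motion and bending waves from a filament to a cable.

**Lemma 2.** *For small $Q$, and uniformly in $k$, the operator $L_Q$ has an eigenvalue*

$$\lambda(Q,k)=-(\tau+i\sigma)Q^2+\lambda_3Q^3+O(Q^4). \tag{4.1}$$

*Here $\tau$ and $\sigma$ are given by (3.1). If $w_2$ solves $Lw_2=G_+-(\tau+i\sigma)e_+$, with $S_\alpha w_2=e^{i\alpha}w_2$, then*

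$$a(k):=\operatorname{Re}\lambda_3=-k\operatorname{Im}\big\langle Y_+,\ 2D\,\partial_\psi w_2+(D-\tau-i\sigma)\,\zeta\,\partial_\psi\Phi\big\rangle. \tag{4.2}$$

*Proof.* The operator $L_Q$ commutes with $S_\alpha$. In the sector $S_\alpha W=e^{i\alpha}W$, zero is a simple isolated eigenvalue of $L$, with eigenfunction $e_+$. By Lemma 1 the perturbation $L_Q-L$ is bounded relative to $L$. The eigenvalue and eigenfunction are therefore analytic in $Q$ [16]. Write them as $\sum_j\lambda_jQ^j$ and $e_++\sum_jw_jQ^j$. The first three orders are

$$\begin{aligned}Lw_1+2ikD\,\partial_\psi e_+&=\lambda_1e_+,\\ Lw_2+2ikD\,\partial_\psi w_1-De_+&=\lambda_2e_++\lambda_1w_1,\\ Lw_3+2ikD\,\partial_\psi w_2-Dw_1&=\lambda_3e_++\lambda_2w_1+\lambda_1w_2.\end{aligned}$$

Since $Le_3=0$, the product rule gives $L(\zeta e_3)=2D\,\partial_\psi e_+$. This identity expresses the freedom to tilt the cable. It shows that $\lambda_1=0$ and that we may normalize the eigenfunction so that $w_1=-ik\zeta e_3$.

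The second equation then becomes $Lw_2=G_++\lambda_2e_+$, so $\lambda_2=-\langle Y_+,G_+\rangle$. Now $G_++\overline{G_+}=2G$, and $\overline{G_+}$ lies in the opposite sector, which $Y_+$ annihilates. Hence

$$\langle Y_+,G_+\rangle=2\langle Y_+,G\rangle=\tau+i\sigma.$$

Pairing the third equation with $Y_+$ gives (4.2). ∎

By Theorem 1 a link must have $\tau=0$ in the limit, and then

$$\operatorname{Re}\lambda=aQ^3+O(Q^4).$$

Whichever sign $a$ has, long helical waves of one handedness grow. A reflection $\ell\mapsto-\ell$ would make $\lambda$ even in $Q$, but the cable is chiral and has no such symmetry. Escaping the instability would require the single unknown $k_*$ to satisfy both $\tau=0$ and $a=0$.

We now transfer this instability to the closed link and to the full nonlinear equation. Perturbations are measured in the supremum norm and are applied at a suitably chosen instant.

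**Theorem 2.** *Assume (C1) and (C2), and consider a thin family with $k_p\to k_*$ and $a(k_*)\ne0$. There are positive constants $\Gamma,c,\delta_0,\delta_1$ and an interval $\mathcal Q$, all independent of $p$, with the following properties.*

*(a) Fix $M\ge1$ and let $p$ be sufficiently large. For each integer $n$ with $n/R_p\in\mathcal Q$ and each $\delta\in[p^{-M},\delta_0]$, there is a perturbation of size at most $\delta$, in the azimuthal modes $\pm n$ modulo $p$, that grows to size $c\sqrt\delta$ within a time $(2\Gamma)^{-1}\log(1/\delta)$. The growth occurs within a distance $O(\log p)$ of the link.*

*(b) Fix $\delta\in(0,\delta_0]$ and let $p$ be sufficiently large. There is a perturbation of size at most $\delta$ that grows to size $\delta_1$ within a time $\Gamma^{-1}\log(1/\delta)$.*

Part (a) gives a number of growing modes proportional to $p$, with amplification exceeding any power of $p$. Part (b) shows that the growth reaches a finite amplitude.

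*Proof.* Theorem 1 gives $\tau(k_p)\to0$. By Lemma 2 we can choose $\Gamma>0$ and a compact interval $\mathcal Q$ of small nonzero wavenumbers, with the sign of $a(k_*)$, such that $\operatorname{Re}\lambda(Q,k)\ge2\Gamma$ on $\mathcal Q$ for $k=k_*$ and for $k=k_p$ with $p$ large. We also require $|Q|<k_*/4$.

*Step 1: an approximate response function for the link.* Put $Q=n/R_p$. In the azimuthal mode $n$, the linearization about the link is

$$\mathcal L=D\Delta_{\kappa,Q}+\mu_p\cdot\partial+F'(U_p),$$

where $\Delta_{\kappa,Q}$ is $\Delta_\kappa$ with $k\partial_\psi$ replaced by $k\partial_\psi+iQ$. Replace $U_p,\mu_p$ by $\hat U,\hat\mu$. The transpose then has an expansion $L_Q^\dagger+\kappa B_1+\kappa^2B_2+\cdots$, in which the $B_j$ are differential operators with tempered coefficients.

Curvature breaks the helical symmetry, so we treat the four small eigenvalues together. We seek a row $\mathbf Y=\sum_j\kappa^j\mathbf Y^{(j)}$ of four functions and a $4\times4$ matrix $\Lambda=\sum_j\kappa^j\Lambda^{(j)}$ such that

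$$(L_Q^\dagger+\kappa B_1+\cdots)\mathbf Y=\mathbf Y\Lambda,\qquad\langle\mathbf Y_i,e_{i'}\rangle=\delta_{ii'}.$$

At order zero, analytic perturbation theory [16] gives $\mathbf Y^{(0)}=(Y_1,\dots,Y_4)+O(Q)$ and $\Lambda^{(0)}=O(Q)$. One eigenvalue of $\Lambda^{(0)}$ is $\lambda(Q,k_p)$. At order $j\ge1$ we must solve

$$L_Q^\dagger\mathbf Y^{(j)}-\mathbf Y^{(j)}\Lambda^{(0)}-\mathbf Y^{(0)}\Lambda^{(j)}=\text{earlier terms},\qquad\langle\mathbf Y^{(j)}_i,e_{i'}\rangle=0 .$$

For $Q=0$, (C2) shows that this problem is uniquely solvable in $H_{-\eta}$, uniformly for $\eta_0/2\le\eta\le\eta_0$. A Neumann series extends this to small $Q$, with a threshold independent of $j$, and we choose $\mathcal Q$ below this threshold. The proof of Lemma 1 still applies once $\|\Lambda^{(0)}\|<\epsilon\gamma$. Each step loses an arbitrarily small amount of weight, so every term lies in $H^m_{-3\eta_0/4}$ for all $m$.

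Truncate both series at order $J$. The truncated matrix is $\Lambda^{(0)}+O(\kappa)$, so for large $p$ it has an eigenvalue $\lambda_p$ with $\operatorname{Re}\lambda_p\ge\Gamma$. Let $\mathbf b$ be a unit eigenvector and put $Y=\chi\mathbf Y\mathbf b$. Using (3.4) with $\eta=\eta_0/4$, and taking $K$ large, we obtain

$$\sup_\phi\int\big|(\mathcal L^\dagger-\lambda_p)Y\big|\,dx\,dy\,d\psi=O(\kappa^J). \tag{4.3}$$

The corrections to $\mathbf Y^{(0)}\mathbf b$ tend to zero. Hence, for large $p$, the $L^2$ norm of $Y$ is bounded below, and its supremum and its $L^1$ norm at each $\phi$ are bounded above, by constants independent of $J$.

*Step 2: proof of (a).* Let $W$ be the difference between a perturbed solution of (2.1) and the link, and let $\|W\|$ be its supremum on the support of $\chi$. Define

$$A(t)=\int e^{-in\vartheta}\,Y(\xi)\cdot W\,dx\,dy\,d\vartheta .$$

Integration by parts and (4.3) give, while $\|W\|\le1$,

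$$|A|\le C\|W\|,\qquad |\dot A-\lambda_pA|\le C_J\kappa^J\|W\|+C\|W\|^2. \tag{4.4}$$

Choose the initial instant so that $\int|Y|^2dx\,dy\,d\psi$ is at least its average over $\phi$. Take the initial perturbation to be a multiple of $\operatorname{Re}(e^{in\vartheta}\overline Y)$ of size $\delta$. The term in $A(0)$ containing $e^{-2in\vartheta}$ integrates to zero, because $0<2|n|<p$. Therefore $|A(0)|\ge c_1\delta$ for a constant $c_1>0$.

Take $J>M$, so that $C_J\kappa^J\le\sqrt\delta$ for large $p$. Suppose that $\|W\|\le c\sqrt\delta$ up to the time $t_\delta=(2\Gamma)^{-1}\log(1/\delta)$. Integrating (4.4) gives, for small $c$,

$$|A(t_\delta)|\ge e^{\Gamma t_\delta}\Big(c_1-\frac{c+Cc^2}{\Gamma}\Big)\delta\ge\tfrac12c_1\sqrt\delta .$$

This contradicts $|A|\le Cc\sqrt\delta$ if $c$ is small enough.

*Step 3: proof of (b).* Consider first the straight cable with $k=k_*$. It returns to itself after the time $T=2\pi/|\omega_0|$, up to an axial translation. Evolving for this time and undoing the translation defines a map

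$$W\mapsto\mathcal MW+O(\|W\|^2)$$

on bounded uniformly continuous perturbations, where the norm is now the supremum over $\mathbb R^3$.

Choose $Q\in\mathcal Q$ with $Q/k_*$ rational. Define $A$ as before, using an exact eigenfunction of $L_Q^\dagger$ and averaging over a common period in $\ell$. Linearized solutions with this period satisfy $\dot A=\lambda A$ exactly. Hence $\mathcal M$ has spectral radius $\Theta\ge e^{\Gamma T}$.

We follow the argument of Henry [17, Theorem 5.1.5]. There is an approximate eigenvalue $g$ of $\mathcal M$ with $|g|=\Theta$, and $\|\mathcal M^j\|\le C\Theta^{3j/2}$. Given a positive integer $j_*$, choose a complex function $w$ of unit norm with $\|\mathcal M^jw-g^jw\|\le\frac14$ for $j\le j_*$. Adjust its phase so that $\|\operatorname{Re}(g^{j_*}w)\|\ge\frac12\Theta^{j_*}$.

Start from $W_0=h\,\Theta^{-j_*}\operatorname{Re}w$, where $h$ is small and independent of $j_*$. Induction on $j\le j_*$ shows that the iterates satisfy $\|W_j\|\le3h\,\Theta^{j-j_*}$, since

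$$\|W_j-\mathcal M^jW_0\|\le C\sum_{i<j}\Theta^{3(j-1-i)/2}\big(3h\,\Theta^{i-j_*}\big)^2\le C'h^2\,\Theta^{2(j-j_*)} .$$

As $\|\mathcal M^{j_*}W_0\|\ge h/4$, it follows that $\|W_{j_*}\|\ge h/8$. Let $j_*$ be the least integer with $h\,\Theta^{-j_*}\le\delta$. If $\delta_0<h\le e^{-\Gamma T}$, then $j_*T\le\Gamma^{-1}\log(1/\delta)$.

Finally, take Cartesian coordinates $\mathbf r$ centred at a point of the centre circle of the link and aligned with it. As $p\to\infty$ the link converges to the straight cable, locally uniformly in space and time. Add $W_0$ to both. All the solutions remain uniformly bounded, because (2.1) has arbitrarily large invariant rectangles. Gronwall's inequality in the norm $\sup e^{-|\mathbf r|}|\cdot|$ then shows that the perturbed link converges locally uniformly to the perturbed cable up to the time $j_*T$. This proves (b) with $\delta_1=h/10$. ∎

This instability is a bending of the whole cable, and it requires no slapping by distant parts of the link. The unstable wavenumbers may not fit around a small ring, so there is no conflict with the stable trefoil found in [6]. We do not claim that it is the mechanism acting on the small torus knots studied there.

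## 5 Links at the boundary

The proofs of Theorem 1 and Theorem 2(a) use only the field within a distance $O(\log p)$ of the link. A boundary can therefore alter their conclusions only by changing the cable itself.

Consider a link with $V=0$ that rests against a no-flux boundary at $y=0$, and extend the fields evenly in $y$. The relevant straight cable is now bound to the boundary. It has no helical symmetry, and in general it slides sideways with some speed $V_{\rm w}(k)$, so that $\mu^{(0)}=(V_{\rm w},0,\nu_0,\omega_0)$.

**Theorem 3.** *Assume (C1) and (C2) for such a cable in the space of even functions, with the helical symmetry omitted, the filament taken in one half-space, kernel basis $e_1,e_3,e_4$, and $\eta_0|V_{\rm w}|<\epsilon\gamma$. Then every thin family at the boundary satisfies $V_{\rm w}(k_p)=O(p^{-1})$. If $k_p$ tends to a simple zero $k_{\rm w}$ of $V_{\rm w}$ with $\nu_0(k_{\rm w})\ne0$, then*

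$$R_p=\frac p{k_{\rm w}}+O(1),\qquad P_p=\frac{2\pi p}{|\nu_0(k_{\rm w})|}+O(1).$$

*Proof.* The condition on $\eta_0$ keeps (2.4) bounded, so Lemma 1 holds. Steps 1 and 2 of the proof of Theorem 1 apply with three modes in place of four, and without the parity argument. They give $\mu_p=\mu^{(0)}(k_p)+O(\kappa)$. The first component of this relation is $V_{\rm w}(k_p)=O(\kappa)$. Hence $k_p=k_{\rm w}+O(p^{-1})$, and the formulae follow. ∎

The size and period are again asymptotically linear in the crossing number. However, both ingredients of the bulk instability have been lost.

First, the size is fixed by $V_{\rm w}=0$, which does not require the tension to vanish. Second, there is only one displacement mode. In the bulk, complex conjugation exchanges the two bending branches, and this is what allows an odd term in $\operatorname{Re}\lambda$. At the boundary, if the three neutral branches have distinct real group velocities, each satisfies $\lambda(-Q)=\overline{\lambda(Q)}$ and its growth rate is even in $Q$.

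This suggests why a boundary can stabilize torus links [4,5], but it is not a proof of their stability.

## 6 Conclusion

In this paper we have reduced the steady motion of large torus links to the properties of a straight cable. A link of constant size has zero tension, and this determines its size, speed and rotation period to all orders in the inverse crossing number. The resulting laws are consistent with the fits of [5], and they show that the number of strands matters rather than the number of components. Zero tension also leaves a chiral cubic term in control of long bending waves. Unless its coefficient vanishes, large links are unstable in the bulk, at a rate bounded below independently of their size.

Several points remain open. We have assumed the existence and nondegeneracy of the cable, and we have not evaluated $a(k_*)$. By the helical symmetry, $\tau$, $\sigma$ and $a$ can all be found from a time-dependent computation in two space dimensions, which would cover every large $p$ at once. We have constructed the links only approximately and only in a tube, and Theorem 2 concerns perturbations that are not too small in terms of $p$. Exact existence in the whole medium, and an unstable Floquet multiplier at each fixed $p$, would both require control of the distant wave field.
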